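\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}}
\newcommand{\Pic}{\mathop{\rm Pic}}
\newcommand{\sub}[1]{\vspace{0.3cm}{\bf #1}}

\begin{document}

\begin{center}
\large\bf A short proof of birational superrigidity for fibrations\\
into complete intersections of codimension two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Pukhlikov proved that a sufficiently twisted Fano-Mori fibre space is
birationally superrigid if its fibres are regular complete intersections of
type $d_1\cdot d_2$ in $\PP^{d_1+d_2}$, possibly with quadratic and
bi-quadratic singularities. We give a short proof of this theorem. Its hardest
part, the divisorial canonicity of the fibres, is obtained at all points at once
from one application of Nadel vanishing on the blow up of a point. The argument
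needs fewer conditions of general position, and so allows bases of higher
dimension.
\end{quote}

AMS classification: 14E05, 14J45

Key words: Mori fibre space, birational rigidity, Fano complete intersection,
canonical threshold, bi-quadratic singularity, multiplier ideal.

\section*{Introduction}

{\bf 0.1. The main results.} This paper gives new proofs of Theorems 0.1--0.3
of Pukhlikov's paper \cite{P22}. The ground field is ${\mathbb C}$.

A {\it primitive Fano variety} is a factorial terminal Fano variety $F$ with
$\Pic F={\mathbb Z}K_F$. It is {\it divisorially canonical} if
$(F,\frac1nD)$ is a canonical pair for all $n\geqslant1$ and $D\in|-nK_F|$.

Throughout, $S$ is a non-singular rationally connected projective variety,
$\dim S\geqslant1$. A {\it Fano-Mori fibre space} is a flat projective morphism
$\pi\colon V\to S$ with integral fibres of dimension $\geqslant3$, such that
$V$ is factorial and terminal, $-K_V$ is $\pi$-ample and
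$\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S$.

We compare $V/S$ with surjective morphisms $\pi'\colon V'\to S'$ of normal
projective varieties with connected fibres of positive dimension. Such a
morphism is a {\it rationally connected fibre space} if $V'$, $S'$ are
non-singular and the base and the general fibre are rationally connected. It is
a {\it Mori fibre space} if $V'$ is ${\mathbb Q}$-factorial and terminal,
$-K_{V'}$ is $\pi'$-ample and $\rho(V')=\rho(S')+1$.

{\bf Definition 0.1.} A birational map $\chi\colon V\dashrightarrow V'$ is
{\it fibre-wise} if $\pi'\circ\chi=\beta\circ\pi$ for a rational map
$\beta\colon S\dashrightarrow S'$. The fibre space $V/S$ is {\it birationally
superrigid} if every birational map $\chi$ onto a Mori fibre space is
fibre-wise, with $\beta$ birational, and restricts to an isomorphism of general
fibres.

{\bf Theorem 0.1.} {\it Let $\pi\colon V\to S$ be a Fano-Mori fibre space such
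that

{\rm (i)} all fibres $F_s$ are divisorially canonical primitive Fano varieties;

{\rm (ii)} if $n\geqslant1$ and $|-nK_V+\pi^*Y|\neq\emptyset$, then $Y$ is
pseudoeffective;

{\rm (iii)} if $\overline C$ belongs to a family of irreducible rational curves
sweeping out a dense subset of $S$, and $F$ is a fibre, then no positive
multiple of
$$
-(K_V\cdot\pi^{-1}(\overline C))-F
$$
is rationally equivalent to an effective cycle.

Then all birational maps of $V$ onto rationally connected fibre spaces are
fibre-wise, and $V/S$ is birationally superrigid.}

Fix integers $2\leqslant d_1\leqslant d_2$ with $d_2\geqslant20$ (in \cite{P22},
$d_2\geqslant27$). Put $M=d_1+d_2-2$ and $\PP=\PP^{M+2}$, and let ${\cal F}$ be
the space of pairs $(f_1,f_2)$ of forms of degrees $d_1,d_2$ on $\PP$. A {\it
fibration into complete intersections} is a subvariety $V$ of a locally trivial
$\PP$-bundle over $S$, given locally over $S$ by such a pair with regular
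coefficients, whose fibres have dimension $M$ and are non-singular in
codimension 3. If it satisfies (i), it is a Fano-Mori fibre space (Subsection
1.1). Hence Theorem 0.1 contains \cite[Theorem 0.1]{P22}.

\sub{0.2. Conditions of general position.} Let $o$ be a point of the scheme
$F=\{f_1=f_2=0\}$. In affine coordinates centred at $o$, expand the equations
into homogeneous components, $f_i=f_{i,1}+\dots+f_{i,d_i}$. The space
$$
T_o=\{f_{1,1}=f_{2,1}=0\}\subset{\mathbb C}^{M+2}
$$
has dimension $M+l$ with $l\in\{0,1,2\}$; we call $l$ the {\it type} of $o$. The
vectors $\lambda$ with $\lambda_1f_{1,1}+\lambda_2f_{2,1}=0$ form an
$l$-dimensional space. For these we put
$$
q_\lambda=(\lambda_1f_{1,2}+\lambda_2f_{2,2})|_{T_o}.
$$
Let $h_1,\dots,h_M$ be the forms $f_{i,j}$ with $j\geqslant2$, ordered by $j$
and then by $i$, and let $e_a=\deg h_a$.

{\bf Definition 0.2.} The pair $(f_1,f_2)$, and the scheme $F$, are {\it weakly
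regular} if at every point $o\in F$:

(W1) every form $q_\lambda$ with $\lambda\neq0$ has rank at least $2l+7$;

(W2) the sequence $h_1,\dots,h_{M-5}$ is regular on every hyperplane
${\cal L}\subset T_o$.

Denote the set of such pairs by ${\cal F}_{\rm w}$. It contains the set
${\cal F}_{\rm reg}$ of regular pairs of \cite[Subsection 0.2]{P22}. Indeed,
the ranks required there are 9 for $l=1$ and 13 for $l=2$. Furthermore, at
least the first $M-5$ forms $h_a$ are required there to be a regular sequence on
all subspaces of $T_o$ of codimension 1 (for $l=1$) or 2 (for $l=0,2$), and a
sequence of forms that is regular on a subspace is regular on any larger one.

{\bf Theorem 0.2.} {\it The set ${\cal F}\setminus{\cal F}_{\rm w}$ has
codimension at least $\frac12(M^2-13M+44)$ in ${\cal F}$.}

{\bf Theorem 0.3.} {\it Every weakly regular $F$ is a divisorially canonical
primitive Fano variety.}

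The bound of \cite{P22} for ${\cal F}\setminus{\cal F}_{\rm reg}$ is
$\frac12(M^2-17M+64)$, and $\frac12(M^2-19M+82)$ if $d_1=3$. We do not need it,
but recover it in Subsection 2.4.

{\bf Corollary 0.1.} {\it The conclusions of Theorem 0.1 hold for every
fibration into weakly regular complete intersections that satisfies {\rm (ii)}
and {\rm (iii)}.}

{\bf Example 0.1} (cf.\ \cite[Example 0.1]{P22}). Let
$V\subset\PP^m\times\PP$ be given by general equations of bidegrees $(k_1,d_1)$
and $(k_2,d_2)$, where $1\leqslant m<\frac12(M^2-13M+44)$. By Theorem 0.2, all
fibres of $V/\PP^m$ are weakly regular. If $H$ is the hyperplane class of $\PP$,
then for any curve $\overline C\subset\PP^m$
$$
(-K_V\cdot\pi^{-1}(\overline C)\cdot H^M)=
d_1d_2\Bigl(m+1-\sum_ik_i\bigl(1-\tfrac1{d_i}\bigr)\Bigr)\deg\overline C.
$$
If this number is not positive, then (ii) and (iii) follow by intersecting with
powers of the nef class $H$, and $V/\PP^m$ is birationally superrigid.

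\sub{0.3. The structure of the paper.} Theorem 0.1 is proved in \S1. Both of its
claims come from one inequality for a single effective divisor (Proposition
1.1); maximal singularities of linear systems do not have to be tracked.

In \S2 we prove Theorem 0.2 and one multiplicity estimate, valid for all three
types of points.

Theorem 0.3 is proved in \S3. A non-canonical pair produces a non log canonical
locus on the exceptional divisor $E$ of the blow up of a point. In \cite{P22} the
main difficulty arises when $E$ is an intersection of two quadrics and this locus
has codimension 2 in $E$. That case is treated there by an analysis of the graph
of a resolution, a classification of secant varieties, and a repetition of the
whole argument on a hyperplane section. We show instead that a general
zero-dimensional linear section of the locus consists of linearly independent
points, which the Lefschetz theorem forbids. In this way \S3 replaces
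\cite[\S\S3--5]{P22}.

\sub{0.4. Historical remarks.} The overall strategy is Pukhlikov's. Divisorial
canonicity, and its proof by restriction to a well chosen hyperplane section,
originate in \cite{P05}. Blowing up the base and then applying inversion of
adjunction to the fibres is the idea of \cite{P15}; Proposition 1.1 recasts the
computation of \cite[Subsections 1.3, 1.4]{P22}. Hypertangent divisors and the
projection method of \S2 go back to \cite{P98}; see \cite[Chapter 3]{P13}. The
later paper \cite{P24} treats codimension $\geqslant3$ by a long recursive
construction of hyperplane sections, which is said there to apply to
bi-quadratic points too.

Subsection 1.4 is a version of the classical Noether-Fano argument. The passage
from a non-canonical pair to a non log canonical section is due to Corti
\cite{Co}. Bounding zero-dimensional non log canonical loci by Nadel vanishing is
a familiar tool in birational rigidity; see, for instance, \cite{Zh,CSZ}. Our
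contribution is to apply it on the blow up, where it yields linear independence.
It extends the use of the connectedness principle in \cite{P05,P22}.

\sub{0.5. Results that we quote.} Besides the basic theory of singularities of
pairs \cite{KM}, we use the following facts. No result of \cite{P22} or
\cite{P24} is used.

(F1) Let $X\subset\PP^N$ be a complete intersection of dimension $\geqslant7$.
If $\Sing X$ has codimension $\geqslant4$, then $X$ is a factorial variety and
each effective divisor on it is cut out by a hypersurface (Grothendieck; see
\cite{CL}). If $\Sing X$ has codimension $\geqslant8$, then $\deg X$ divides the
degree of each subvariety of codimension $\leqslant3$ (the Lefschetz theorem for
a general 7-dimensional linear section).

(F2) {\it Inversion of adjunction} (\cite{Ka}, \cite[Theorem 5.50]{KM}). Let $X$
be normal and Gorenstein, $T\subset X$ a normal Cartier divisor, and
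$\Delta\geqslant0$ a ${\mathbb Q}$-Cartier divisor having no common component
with $T$. If $(T,\Delta|_T)$ is log canonical (respectively, klt) at a point,
then $(X,\Delta+T)$ is log canonical (respectively, plt) at that point.

(F3) On a non-singular complete intersection of codimension 2, a divisor cut out
by a hypersurface of degree $n$ has multiplicity $\leqslant n$ along every surface
(Pukhlikov, Cheltsov; see \cite[Proposition 2.1]{Su}).

(F4) {\it Nadel vanishing} \cite[Theorem 9.4.8]{La}. Let $X$ be non-singular and
projective, $\Theta\geqslant0$ a ${\mathbb Q}$-divisor and $N$ an integral
divisor such that $N-K_X-\Theta$ is nef and big. Then
$H^1(X,{\cal O}_X(N)\otimes{\cal J}(\Theta))=0$.

(F5) The non-singular locus of a klt Fano variety contains a free rational curve
(\cite[Theorem 1.1]{Xu}; see also \cite[Corollary 6.2]{CT}).

{\bf Remark 0.1.} The fact (F5), proved in two recent preprints, is not an extra
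ingredient of our approach: such curves in the fibres of a singular Mori fibre
space are used without proof in \cite[Subsection 1.1]{P22}. We need (F5) only
when the general fibre of $\pi'$ is singular, and only because (iii) is limited
to rational curves. If (iii) holds for all irreducible curves in sweeping
families, as in Example 0.1 and as assumed in \cite{P24}, then (F5) is not
needed (Remark 1.1).

\section{Birationally superrigid fibre spaces}

In this section we prove Theorem 0.1. A prime divisor on a fibre space is {\it
horizontal} if it dominates the base, and {\it vertical} otherwise. On $V$ the
vertical divisors are pulled back from $S$, since the fibres are integral.

\sub{1.1. From the fibres to the total space.} Let $\pi\colon V\to S$ be any flat
projective morphism whose fibres are primitive Fano varieties. The fibres are
normal and Gorenstein, hence so is $V$.

{\bf Lemma 1.1.} {\it The variety $V$ is terminal. If a ${\mathbb Q}$-Cartier
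divisor $\Delta\geqslant0$ contains no fibre and all pairs
$(F_s,\Delta|_{F_s})$ are canonical, then $(V,\Delta)$ is canonical.}

{\bf Proof.} Let $G$ be an exceptional divisor over $V$ with centre $Z$. If
$\pi(Z)=S$, restrict a log resolution to a general fibre; the discrepancy of $G$
becomes that of an exceptional divisor over the fibre.

Otherwise take a general point $s\in\pi(Z)$ and local coordinates
$t_1,\dots,t_r$ on $S$ at $s$ with $t_1|_{\pi(Z)}=0$. The subvarieties
$V_j=\{t_1=\dots=t_j=0\}$ of $V$ are normal and $V_r=F_s$. Applying (F2) $r$
times, we find that $(V,\Delta+V_1)$ is log canonical near $F_s$. Therefore
$$
a(G,V,\Delta)\geqslant\mathop{\rm ord}\nolimits_GV_1-1\geqslant0.
$$
For $\Delta=0$ the plt version of (F2) makes the first inequality strict. Q.E.D.

Now let $V/S$ be a fibration into complete intersections satisfying (i). It is
flat, and $V$ is terminal by the lemma. Being a local complete intersection,
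non-singular in codimension 3, $V$ is factorial \cite{CL}. Any line bundle on $V$,
twisted by a suitable multiple of $K_V$, is trivial on all fibres and so comes
from $S$. Thus $V/S$ is a Fano-Mori fibre space.

\sub{1.2. The key inequality.} From now on $V/S$ satisfies (i)--(iii). Call a
family of irreducible projective curves $C$ on a normal projective variety {\it
free} if it sweeps out a dense subset and its general member misses any given
closed set of codimension $\geqslant2$. The intersection number of a general $C$
with a Weil divisor is then defined, and is non-negative for effective divisors.

{\bf Proposition 1.1.} {\it Let $\chi\colon V\dashrightarrow V'$ be a birational
map onto a normal projective variety, and $C$ a general member of a free family of
rational curves on $V'$. Then for $n\geqslant1$ and any
$D\in|-nK_V+\pi^*Y|$ the strict transform $\chi_*D$ satisfies}
$$
\bigl(K_{V'}+\tfrac1n\chi_*D\bigr)\cdot C\geqslant0.
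$$

{\bf Proof.} Removing the vertical components of $D$ preserves $n$ and does not
increase the left hand side, so we assume that there are none.

We first modify the base. By Kawamata-Viehweg vanishing on the fibres,
$\pi_*{\cal O}_V(D)$ is a vector bundle compatible with base change. The equation
of $D$ is a section of this bundle, vanishing at $s$ exactly when $F_s\subset D$.
Its zero scheme thus has codimension $\geqslant2$. Choose a birational morphism
$\sigma_S\colon S^+\to S$, with $S^+$ non-singular and projective, under which
this scheme pulls back to a divisor $B$. Put $V^+=V\times_SS^+$, with projections
$\sigma$ and $\pi_+$. The pulled back section, divided by the equation of $B$,
vanishes nowhere. Hence the effective divisor
$$
D^+=\sigma^*D-\pi_+^*B
$$
contains no fibre. In particular it is the strict transform of $D$, and
$(V^+,\frac1nD^+)$ is canonical by (i) and Lemma 1.1.

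The divisor $R=K_{S^+}-\sigma_S^*K_S$ is integral and effective. Its support
contains all $\sigma_S$-exceptional divisors, in particular the components of $B$.
Since $K_{V^+}=\sigma^*K_V+\pi_+^*R$, we have
$$
K_{V^+}+\tfrac1nD^+\sim_{\mathbb Q}\pi_+^*L,\qquad
L=R+\tfrac1n(\sigma_S^*Y-B).
$$
The map $\psi=(\chi\circ\sigma)^{-1}$ is regular on a non-singular open set
$U'\subset V'$ with complement of codimension $\geqslant2$, and $C\subset U'$. By
canonicity, on $U'$
$$
K_{V'}+\tfrac1n\chi_*D\sim_{\mathbb Q}\psi^*\pi_+^*L+A,\qquad A\geqslant0.
$$
It remains to show that $L\cdot C^+\geqslant0$ if $C^+=\pi_+(\psi(C))$ is a curve.
The curves $C^+$ and their birational images $\overline C=\sigma_S(C^+)$ are
rational and sweep out dense subsets of $S^+$ and $S$. Put
$b=(\sigma_S^*Y-B)\cdot C^+$.

If $R\cdot C^+=0$, then $B\cdot C^+=0$, and
$L\cdot C^+=\frac1nY\cdot\overline C\geqslant0$ by (ii).

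Otherwise $R\cdot C^+\geqslant1$. The cycle
$$
\sigma_*(D^+\cdot\pi_+^{-1}(C^+))\sim-n(K_V\cdot\pi^{-1}(\overline C))+bF
$$
is effective; here all fibres are rationally equivalent because $S$ is rationally
connected. So $b>-n$ by (iii), and $L\cdot C^+\geqslant1+b/n>0$. Q.E.D.

\sub{1.3. Birational maps are fibre-wise.} Let $\chi\colon V\dashrightarrow V'$ be
birational, where $V'/S'$ is a rationally connected fibre space or a Mori fibre
space. The non-singular locus of a general fibre of $\pi'$ contains a free rational
curve. This is classical if the fibre is non-singular
\cite[Theorem IV.1.9]{Ko}, and is (F5) otherwise. The normal bundle of the fibre
is trivial, so the curve is also free in the non-singular locus of $V'$. Its
deformations form a free family \cite[Proposition II.3.7]{Ko} of rational curves
$C$. They lie in fibres of $\pi'$, and $K_{V'}\cdot C<0$.

If $S'$ is a point, $\chi$ is trivially fibre-wise. Otherwise let
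$D\sim-nK_V+\pi^*Y$ be a general member of the mobile linear system that defines
$\pi'\circ\chi$. Then $\chi_*D$ is vertical, so $\chi_*D\cdot C=0$, and
Proposition 1.1 excludes $n\geqslant1$. Hence $n=0$ and $\pi'\circ\chi$ is constant
on general fibres of $\pi$. That is, $\pi'\circ\chi=\beta\circ\pi$.

\sub{1.4. Proof of superrigidity.} Let $V'/S'$ now be a Mori fibre space. Take a
very ample effective divisor $D'\sim-mK_{V'}+(\pi')^*Y'$, where $m\geqslant1$. Let
$U\subset V$ be the set of non-singular points at which $\chi$ is regular, and let
$D\sim-nK_V+\pi^*Y$ be the closure of $(\chi|_U)^*D'$. A general complete
intersection curve $\Gamma$ in a general fibre of $\pi$ lies in $U$. It is mapped
birationally onto a curve $\Gamma'$, which lies in a fibre of $\pi'$ by Subsection
1.3.

Since $D\cdot\Gamma=D'\cdot\Gamma'>0$, we have $n\geqslant1$. Since
$\chi_*D\leqslant D'$, Proposition 1.1 gives
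$(1-\frac mn)K_{V'}\cdot C\geqslant0$, that is, $n\leqslant m$.

As $V'$ is terminal, $K_U=(\chi|_U)^*K_{V'}+A'$, where $A'$ is effective and
contains every divisor contracted by $\chi$. Now
$$
A'\cdot\Gamma=K_V\cdot\Gamma+\tfrac1mD'\cdot\Gamma'
=\bigl(1-\tfrac nm\bigr)K_V\cdot\Gamma\leqslant0.
$$
So the contracted divisors do not meet $\Gamma$, and hence are vertical.

Let $P'$ be a prime divisor on $V'$ and $P$ its strict transform on $V$, with $P=0$
if $\chi^{-1}$ contracts $P'$. The pull back of $P'$ to $U$ differs from $P$ by
contracted divisors, whence
$$
P'\cdot\Gamma'=P\cdot\Gamma.
$$
The right hand side is positive exactly when $P$ is a horizontal divisor. The left
hand side is positive exactly when $P'$ is horizontal, because
$\rho(V')=\rho(S')+1$ makes all curves in fibres of $\pi'$ numerically
proportional. Therefore $\chi$ {\it induces a bijection between the horizontal
prime divisors of $V$ and of $V'$.}

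If $\dim S>\dim S'$, a general hyperplane section of $S$ dominates $S'$. Its
preimage is then a vertical divisor on $V$ whose transform is horizontal, which is
impossible. So $\beta$ is generically finite, and it is birational because the
general fibre of $\pi'$ is irreducible. By the same bijection, the induced map of
general fibres is an isomorphism in codimension 1. It identifies their
anticanonical rings, and both fibres are normal Fano varieties, so it is an
isomorphism. Q.E.D. for Theorem 0.1.

{\bf Remark 1.1.} The rationality of $C$ served only to apply (iii). If (iii) is
known for curves of any genus, then in the case of a Mori fibre space one can take
for $C$ general complete intersection curves in the fibres of $\pi'$. They form a
free family, and (F5) is not used.

\section{Weakly regular complete intersections}

We prove Theorem 0.2, describe the singularities of a weakly regular $F$, and
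obtain the multiplicity estimate needed in \S3.

\sub{2.1. Proof of Theorem 0.2.} Passing through a fixed point $o$ imposes 2
conditions on $(f_1,f_2)$, and $o$ has $M+2$ parameters. So we count further
conditions at $o$ and subtract $M$. To be of type $l$ is $l(M+l)$ conditions on the
linear parts, which we then fix.

Quadratic forms of rank $\leqslant r$ in $N$ variables have codimension
$\binom{N-r+1}2$, and $\lambda$ varies in $\PP^{l-1}$. So (W1) fails in codimension
at least
\begin{equation}\label{rank}
l(M+l)+\binom{M-l-5}2-(l-1)-M.
\end{equation}
This equals $\binom{M-6}2+1=\frac12(M^2-13M+44)$ for $l=1$, and
$\binom{M-6}2+10$ for $l=2$.

For (W2), fix ${\cal L}$ and suppose that regularity first fails at $h_a$, where
$a\leqslant M-5$. Then $h_a$ vanishes on a component of
$\{h_1=\dots=h_{a-1}=0\}\subset\PP({\cal L})$, which has dimension
$r=M+l-1-a\geqslant4$. Choose a finite linear projection of this component onto
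$\PP^r$. No non-zero form pulled back from $\PP^r$ vanishes on the component, so we
get at least $\binom{r+e_a}{e_a}$ conditions on $h_a$.

For $a\leqslant2$ this number is at least $\binom{M-1}2$. For $a\geqslant3$ we have
$e_a\geqslant3$ and $e_a\geqslant\frac a2+1$. Hence $r+e_a\geqslant\frac12(M+5)$
and, as $M\geqslant20$,
$$
\binom{r+e_a}{e_a}\geqslant\binom{r+e_a}3\geqslant
\frac{(M+5)(M+3)(M+1)}{48}\geqslant\binom{M-1}2.
$$
Since ${\cal L}$ has $M+l-1$ parameters, (W2) fails in codimension at least
$\binom{M-1}2-2M+1=\frac12(M^2-7M+4)$. This exceeds $\frac12(M^2-13M+44)$. Q.E.D.

\sub{2.2. The singularities.} Let $F$ be weakly regular and $H$ its hyperplane
class. For a point $o\in F$ of type $l$, let $\varphi\colon F^+\to F$ be the blow up
of $o$, with exceptional divisor $E$. Strict transforms on $F^+$ are marked by $+$,
and $\varphi^*H$ is again written $H$.

{\bf Lemma 2.1.} {\it The divisor $E$ is the complete intersection of $l$ quadrics
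in $\PP(T_o)=\PP^{M+l-1}$ defined by the forms $q_\lambda$, and $F$ is a complete
intersection of dimension $M$. The singular loci of $E$, $F$ and $F^+$ have
codimension $\geqslant8$. The singular locus of any hyperplane section of $E$ has
codimension $\geqslant6$ in that section.}

{\bf Proof.} The differentials of the $l$ quadrics are dependent only on the union
of the spaces $\PP(\ker q_\lambda)$, $\lambda\neq0$. By (W1) this union has
dimension at most
$$
(M+l-1)-(2l+7)+(l-1)=M-9.
$$
So the quadrics define a complete intersection of dimension $M-1$, singular in
codimension $\geqslant8$. On a hyperplane the ranks drop by at most 2, and the same
count gives codimension $\geqslant6$.

Thus $F$ has local equations at $o$ whose initial forms, $2-l$ linear and $l$
quadratic, are a regular sequence. They define the tangent cone, which gives the
description of $E$ and shows that $\dim_oF=M$. As $E$ is a Cartier divisor,
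$E\cap\Sing F^+\subset\Sing E$. Hence $\Sing F^+$ has dimension $\leqslant M-8$ near
$E$, and $\Sing F$ has dimension $\leqslant M-8$ at the arbitrary point $o$. Q.E.D.

By (F1) and adjunction, $F$ is a factorial variety with $\Pic F={\mathbb Z}H$, and
\begin{equation}\label{can}
K_F=-H,\qquad K_{F^+}=-H+(M-l-1)E,\qquad\deg E=2^l.
\end{equation}

\sub{2.3. Degrees and multiplicities.} For a non-zero effective cycle $Y$ of pure
dimension put $\mu(Y)=\mult_oY/\deg Y$. An upper bound for $\mu$ on the components
of $Y$ holds for $Y$ too.

{\bf Proposition 2.1.} {\it Let $W$ be the section of $F$ by a hyperplane through
$o$ that does not contain $T_o$. Then $\mu(Y)\leqslant2^{l+1}/(d_1d_2)$ for every
prime divisor $Y\subset W$.}

{\bf Proof.} The hyperplane meets $T_o$ in a hyperplane ${\cal L}$, with closure
$\overline{\cal L}\subset\PP$. Cutting $W$ successively by $2-l$ independent forms
among $f_{1,1},f_{2,1}$, we get a chain
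$$
W=W_l\supset\dots\supset W_2=F\cap\overline{\cal L}.
$$
Since $h_1,h_2$ is a regular sequence on ${\cal L}$, the scheme $W_2$ has at $o$ the
expected dimension and multiplicity 4. So each cut lowers the dimension, and by (F1)
each $W_j$ is a variety of degree $d_1d_2$. The linear forms used lie in
${\mathfrak m}_{o,F}^2$, so a proper cut by one of them at least doubles the
multiplicity of a cycle at $o$. In particular, $\mult_oW_j\leqslant2^j$.

We claim that $\mu(Y)\leqslant2^{j+1}/(d_1d_2)$ for all prime divisors
$Y\subset W_j$. For $j<2$ this follows from the claim for $j+1$: either
$Y=W_{j+1}$, or $Y$ cuts out on $W_{j+1}$ a divisor with $\mu\geqslant2\mu(Y)$. It
remains to treat $j=2$.

Put $\gamma_a=e_a/(e_a-1)$; this sequence is non-increasing. For $h_a=f_{i,j}$ let
$g_a=f_{i,1}+\dots+f_{i,j-1}$. This polynomial has degree $\leqslant e_a-1$, and on
$F$ it equals $-h_a$ plus terms of higher order. We show by descending induction on
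$a$, $4\leqslant a\leqslant M-4$, that
\begin{equation}\label{hyp}
\mu(Y)\leqslant(\gamma_a\gamma_{a+1}\cdots\gamma_{M-5})^{-1}
\end{equation}
for every subvariety $Y\subset W_2$ of codimension $a-1$ in $\overline{\cal L}$.

For $a=M-4$ this is the trivial bound $\mu\leqslant1$. Let $a\leqslant M-5$ and
$o\in Y$. If $g_1,\dots,g_a$ all vanished on $Y$, then $h_1,\dots,h_a$ would vanish
on the tangent cone of $Y$, contrary to (W2). So some $g_b$ with $b\leqslant a$ does
not vanish on $Y$. Viewed as a form of degree $e_b-1$, it cuts out on $Y$ a cycle
with $\mu\geqslant\gamma_b\mu(Y)\geqslant\gamma_a\mu(Y)$. The induction hypothesis,
applied to this cycle, gives (\ref{hyp}).

Finally, $\gamma_1\cdots\gamma_M=d_1d_2$ and $\gamma_1\gamma_2\gamma_3=6$. Since
$e_{M-i}\geqslant d_2-i$,
$$
\gamma_{M-4}\cdots\gamma_M\leqslant\frac{d_2}{d_2-5}\leqslant\frac43.
$$
So (\ref{hyp}) with $a=4$ gives $\mu(Y)\leqslant8/(d_1d_2)$. Q.E.D.

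{\bf Corollary 2.1.} {\it Let $D\in|nH|$ and $\Delta=\frac1nD$, and write
$\varphi^*\Delta=\Delta^++\nu E$. Then for every hyperplane section $\Lambda$ of $E$
$$
\nu+\mult_\Lambda\Delta^+\leqslant2.
$$
In particular, $\nu\leqslant2$.}

{\bf Proof.} By linearity we may take $D$ prime. The scheme $\Lambda$ is integral by
Lemma 2.1. Choose $W$ as above with $W^+\cap E=\Lambda$. If $D=W$, both summands
equal 1. Otherwise
$$
\varphi^*D\cdot W^+=(D\cdot W)^++k\Lambda,\qquad
k\geqslant n(\nu+\mult_\Lambda\Delta^+).
$$
Intersecting with $(-E)^{M-2}$ gives $\mult_o(D\cdot W)=k\deg\Lambda=2^lk$. Since
$\deg(D\cdot W)=nd_1d_2$, Proposition 2.1 yields $k\leqslant2n$. Q.E.D.

\sub{2.4. The estimate for ${\cal F}_{\rm reg}$.} This subsection is not used
elsewhere. It shows that the counts of Subsection 2.1 also give
\cite[Theorem 0.2]{P22} in its original form. Let $d_2\geqslant27$. Besides (W1) for
$l=1$, regularity in \cite{P22} consists of the three groups of conditions below. For
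each we bound the codimension in ${\cal F}$ of the pairs that violate it.

(a) {\it The sequence $h_1,\dots,h_{M-k}$ is regular on all subspaces of codimension
$c$ in $T_o$.} Here $(c,k)=(2,5)$ for $l=0$ and $(c,k)=(1,4)$ for $l=1$. For $l=2$
one takes $c=2,3$, with $k=c+1$ if $d_1\geqslant4$ and $k=c$ otherwise.

In the notation of Subsection 2.1, now $r=M+l-c-a\geqslant2$. If $a\leqslant2$, then
$r\geqslant M-4$. If $r=2$, then $d_1\leqslant3$ and $e_a\geqslant M-4$. In all other
cases $r,e_a\geqslant3$ and $r+e_a\geqslant\frac12(M+3)$. So always
$\binom{r+e_a}{e_a}\geqslant\binom{M-2}2$, and the codimension is at least
$$
\binom{M-2}2+l(M+l)-c(M+l-c)-M\geqslant\binom{M-2}2-3M+4.
$$

(b) {\it For $l=2$, all $q_\lambda$ with $\lambda\ne0$ have rank $\geqslant13$, and
$f_{1,2}$ or $f_{2,2}$ has rank $\geqslant18$.} As in (\ref{rank}), the codimensions
are at least $\binom{M-9}2+M+3$ and $2\binom{M-14}2+M+4$.

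(c) {\it For $l=2$, a prescribed system of $k\leqslant5$ polynomials, whose leading
forms are distinct members of $h_1,\dots,h_M$, defines an integral complete
intersection on each subspace ${\cal L}$ of codimension 2.}

It suffices that the leading forms define a normal complete intersection of dimension
$p=M-1-k$ in $\PP({\cal L})$. The proof of Lemma 2.1 applies to any number of
equations. It gives normality if at each common zero, of type $l'$ say, the
corresponding forms $q_\lambda$ have rank $\geqslant2l'+1$. As in (\ref{rank}), this
fails in codimension at least
$$
\min_{1\leqslant l'\leqslant k}\Bigl[l'(p+l')+\binom{p-l'+1}2-(l'-1)-p\Bigr]
=\binom p2+1.
$$
Adding $2(M+2)$ for the condition $l=2$ and subtracting $2M$ for ${\cal L}$ and $M$
for $o$, we get at least $\binom{M-6}2-M+5$.

For $M\geqslant27$ all these numbers are at least $\frac12(M^2-17M+64)$, whatever the
value of $d_1$.

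\section{Divisorial canonicity}

In this section we prove Theorem 0.3. Let $F$ be weakly regular, $D\in|nH|$ and
$\Delta=\frac1nD$. Suppose that $(F,\Delta)$ is not canonical. In Subsection 3.1 we
find a point $o$ and a subvariety $\Lambda\subset E$ along which a certain pair on
$F^+$ is not log canonical. In Subsection 3.2 we show that $\Lambda$ is a divisor in
$E$, and in Subsection 3.3 that this contradicts Corollary 2.1.

\sub{3.1. Passing to the blow up.} Let $\Omega$ be the union of $\Sing F$ and the set
of non-singular points $x$ with $\mult_x\Delta>1$. Outside this closed set the pair is
canonical. A general 7-dimensional linear section of $F$ is non-singular, and by (F3)
it meets $\Omega$ in dimension $\leqslant1$. Hence
\begin{equation}\label{six}
\dim\Omega\leqslant M-6.
\end{equation}

{\bf Lemma 3.1.} {\it There is a point $o\in F$ such that $(F,\Delta+H_1+\dots+H_r)$ is
not log canonical at $o$ for any $r\geqslant M-5$ hyperplane sections $H_i\ni o$.}

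{\bf Proof.} On a log resolution of $(F,\Delta)$ choose an exceptional divisor $G$ of
negative discrepancy. Its centre has dimension $b\leqslant M-6$. Let $x\in G$ be a
general point and $o$ its image on $F$. Near $x$, the fibre $G_o$ of $G$ over $o$ is
non-singular, of codimension $b+1$ in the resolution. Both $G$ and the pull backs of
all $H_i$ contain $G_o$. So near $x$ the log pull back of $\Delta+\sum H_i$ is
effective and has multiplicity $>r\geqslant b+1$ along $G_o$. The blow up of $G_o$
gives a discrepancy $<-1$. Q.E.D.

Fix such a point $o$, of type $l$, and use the notation of Subsections 2.2 and 2.3.
Put
$$
\Theta=\Delta^++\max\{\nu-1,0\}E\equiv H-\theta E,\qquad\theta=\min\{\nu,1\}.
$$
Let $Z\subset F^+$ be the closed set where $(F^+,\Theta)$ is not log canonical. Since
$\nu\leqslant2$, it does not contain $E$.

The hyperplane sections through $o$ define a base point free system in $|H-E|$. For
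$1\leqslant c\leqslant3$, let $X_c\subset F^+$ be the intersection of $M-c-1$ general
members of it. By Lemma 2.1 and Bertini's theorem, $X_c$ is non-singular of dimension
$c+1$. Restricting a log resolution shows that the non log canonical locus of
$(X_c,\Theta|_{X_c})$ is $Z\cap X_c$. By (\ref{can}),
\begin{equation}\label{adj}
K_{X_c}=\bigl((M-c-2)H+(c-l)E\bigr)|_{X_c}.
\end{equation}

Take $c=l+1$. The variety $X=\varphi(X_{l+1})$ is cut out on $F$ by
$M-l-2\geqslant M-4$ general hyperplanes through $o$. It is normal, as are the
intermediate sections, by Bertini's theorem and Serre's criterion. By Lemma 3.1 and
repeated use of (F2), $(X,\Delta|_X)$ is not log canonical. By (\ref{adj}), its log
pull back to $X_{l+1}$ is the restriction of $\Delta^++(\nu-1)E\leqslant\Theta$.

Thus $Z$ meets a general $X_{l+1}$, and so has codimension $\leqslant l+2\leqslant4$ in
$F^+$. Let $\Lambda$ be a component of $Z$ of maximal dimension. By (\ref{six}),
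$\Lambda\subset E$. From now on $c$ denotes the codimension of $\Lambda$ in $E$, so
that
$$
1\leqslant c\leqslant l+1.
$$

\sub{3.2. Exclusion of higher codimension.} The intersection $E\cap X_c$ is the section
of $E$ by a general subspace $\PP^{l+c}\subset\PP(T_o)$. The set
$\Xi=\Lambda\cap\PP^{l+c}$ consists of $\deg\Lambda$ distinct points.

{\bf Proposition 3.1.} {\it The points of $\Xi$ impose independent conditions on forms
of degree $j=l+1-c$.}

{\bf Proof.} We work on $X_c$. For a rational number $t<1$ close to 1, the zero set of
the multiplier ideal ${\cal J}(t\Theta|_{X_c})$ is $Z\cap X_c$. This set is finite, by
the choice of $\Lambda$, and contains $\Xi$. Put $N=MH-jE$. By (\ref{adj}),
$$
N-K_{X_c}-t\Theta\equiv(1-t\theta)(H-E)+(c+1-t+t\theta)H,
$$
which is nef and big. By (F4), the restriction map $H^0(X_c,N)\to H^0(\Xi,N|_\Xi)$ is
surjective. It factors through the sections of
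$N|_{E\cap X_c}\cong{\cal O}_{E\cap X_c}(j)$. These are restrictions of forms of degree
$j$, because $E\cap X_c$ is a complete intersection of positive dimension. Q.E.D.

{\bf Corollary 3.1.} {\it The subvariety $\Lambda$ is a divisor in $E$.}

{\bf Proof.} Suppose that $c\geqslant2$, so that $l\geqslant1$. By (F1), $\deg\Lambda$ is
divisible by $2^l$. If $c=l+1$, then $j=0$ and $\Xi$ is a single point, a contradiction.

The only other case is $l=c=2$, $j=1$. Here $\Xi$ is a linearly independent subset of
$\PP^4$. So $\deg\Lambda\leqslant5$, and therefore $\deg\Lambda=4$. A non-degenerate
variety of codimension 4 in a projective space has degree at least 5. Hence $\Lambda$
lies in a hyperplane section $E'$ of $E$. It is a divisor of degree $4=\deg E'$ on $E'$,
so by Lemma 2.1 and (F1) it is a hyperplane section of $E'$. Thus $\Lambda$ lies in a
linear subspace of codimension 2, and the four points of $\Xi$ lie in a plane. This
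contradicts their independence. Q.E.D.

\sub{3.3. End of the proof.} Both $E$ and $F^+$ are non-singular at the generic point of
$\Lambda$. Since $\Theta\leqslant\Delta^++E$, the pair $(F^+,\Delta^++E)$ is not log
canonical there. By (F2), the coefficient of $\Lambda$ in $\Delta^+|_E$ is greater than
1. Hence
$$
\deg\Lambda<\deg(\Delta^+|_E)=\nu\deg E\leqslant2\deg E.
$$
By (F1), $\Lambda$ is a hyperplane section of $E$, and then $\nu>1$. As $(F^+,\Theta)$ is
not log canonical along $\Lambda$,
$$
1<\mult_\Lambda\Theta=\mult_\Lambda\Delta^++\nu-1.
$$
This contradicts Corollary 2.1. So all pairs $(F,\frac1nD)$ with $D\in|nH|$ are
canonical.

Finally, given an exceptional divisor $G$ over $F$, choose $n$ and $D\in|nH|$ containing
its centre. Then $a(G,F)\geqslant\frac1n\mathop{\rm ord}_GD>0$. So $F$ is terminal, and
hence a primitive Fano variety. Q.E.D. for Theorem 0.3.

Corollary 0.1 follows from Theorems 0.1 and 0.3 and Subsection 1.1.

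\end{document}
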